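\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,tikz,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Conf}{\operatorname{Conf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the model for coloured Alexander invariants]
{A short proof of the topological model for the coloured Alexander invariants}
\author{Claude}
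\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel proved that the coloured Alexander invariants are graded intersection
pairings between two classes in truncated Lawrence representations. We give an
elementary proof, in which multiforks are written as products of linear
polynomials. It uses neither highest weight spaces nor the identification
theorems of Kohno, Ito and Martel. Both classes are explicit and are defined over
Laurent polynomials, and the first is a single multifork.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coloured Alexander invariants $\Phi_N(L,\lambda)$, or ADO invariants, were
introduced by Akutsu, Deguchi and Ohtsuki \cite{ADO}. They come from a family of
$N$-dimensional modules over $U_q(sl(2))$ at a $2N^{th}$ root of unity \cite{Mu},
and for $N=2$ they give the Alexander polynomial. Their construction is
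algebraic, and one would like to recognise them in the topology of some space.

Lawrence \cite{Law1} let the braid groups act on the homology of coverings of
configuration spaces. In this setting she and Bigelow obtained the Jones
polynomial as an intersection pairing \cite{Law2}, \cite{Big}. Kohno \cite{Koh}
used the KZ equation to identify Lawrence's representations with highest weight
spaces of $U_q(sl(2))$. Ito \cite{Ito} passed to roots of unity, and wrote
$\Phi_N$ as a linear combination of traces of truncated Lawrence representations.

In \cite{A1}, Anghel expressed $\Phi_N$ as a single intersection pairing. Her
proof starts from the theorems of Kohno and Ito. It moves the coevaluation into a
highest weight space by an inductive normalisation, and then localises the
coefficients in order to make the classes independent of $\lambda$. Later she
found explicit models \cite{A2}, \cite{A3} in other, untruncated, homology groups.
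These rest on Martel's homological construction of Verma modules \cite{Mar}.

We prove the theorem of \cite{A1} directly. Besides the definitions of the
objects in its statement, the only result that we quote is the geometric formula
for the intersection pairing.

\subsection*{The topological tools}
Let $C_{k,m}$ be the space of unordered configurations of $m$ points in a disc
with $k$ punctures. It has a standard $\Z\oplus\Z$-covering, whose homology
groups are modules over $\Lambda=\Z[x^{\pm1},d^{\pm1}]$. We put
\begin{gather*}
E_{k,m}=\{f\in\N^{k-1}\mid f_1+\dots+f_{k-1}=m\},\\
E^N_{k,m}=\{f\in E_{k,m}\mid f_i<N\text{ for all }i\},\qquad
E^{\geq N}_{k,m}=E_{k,m}\setminus E^N_{k,m}.
\end{gather*}
The model has three ingredients, which are recalled in Section \ref{S:hom}.

\smallskip\noindent\textbf{I. The first homology group.}
The special Lawrence representation $\HH^{\infty}_{k,m}$ has a basis of
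multiforks $\F_f$, $f\in E_{k,m}$. Those with $f\in E^{\geq N}_{k,m}$ span a
submodule $\HH^{\infty,\geq N}_{k,m}$, and the truncation is
$\HH^{\infty,N}_{k,m}=\HH^{\infty}_{k,m}/\HH^{\infty,\geq N}_{k,m}$.

\smallskip\noindent\textbf{II. The dual group.}
The module $\HH^{\Delta,\partial,N}_{k,m}$ is spanned by the scans $\D_f$ with
$f\in E^N_{k,m}$.

\smallskip\noindent\textbf{III. The pairing.}
Graded intersection gives
$\ll\,,\gg\colon\HH^{\infty,N}_{k,m}\otimes\HH^{\Delta,\partial,N}_{k,m}\to\Lambda$.

\subsection*{Topological model}
Fix $N\geq2$ and $\xi=e^{\frac{2\pi i}{2N}}$. We write $M|_\psi$ for the module
obtained from $M$ by a change of coefficients $\psi$, and we use
\begin{align*}
\gamma&\colon\Lambda\to\Z[q^{\pm1},s^{\pm1}], & x&\mapsto s^{-2}, & d&\mapsto -q^2,\\
\eta_{\xi,\lambda}&\colon\Z[q^{\pm1},s^{\pm1}]\to\C, & q&\mapsto\xi, & s&\mapsto\xi^\lambda,
\end{align*}
together with $\psi_{\xi,\lambda}=\eta_{\xi,\lambda}\circ\gamma$. Let $w(\beta)$
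be the exponent sum of a braid $\beta$, and $\unit_{n-1}$ the trivial braid on
$n-1$ strands.

\begin{theorem}[\textbf{Topological model}]\label{T:main}
Let $n\geq1$ and $m=(n-1)(N-1)$. There are classes
\[
\mathscr F^N_n\in\HH^{\infty,N}_{2n-1,m}|_\gamma
\qquad\text{and}\qquad
\mathscr G^N_n\in\HH^{\Delta,\partial,N}_{2n-1,m}|_\gamma
\]
such that, for every $\beta\in B_n$ with closure $L$ and every
$\lambda\in\C\setminus\Z$,
\[
\Phi_N(L,\lambda)=\xi^{(N-1)\lambda w(\beta)}
\ll(\beta\cup\unit_{n-1})\mathscr F^N_n,\mathscr G^N_n\gg_{\eta_{\xi,\lambda}}.
\]
\end{theorem}

On the right, the braid acts on a representative of $\mathscr F^N_n$ in
$\HH^\infty_{2n-1,m}|_\gamma$. The pairing is then a Laurent polynomial in $q$ and
$s$, and we evaluate it by $\eta_{\xi,\lambda}$. The result does not depend on the
representative, because the action descends to the truncation at the root of
unity (Proposition \ref{P:root}).

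\begin{remark}
In \cite{A1} the classes have coefficients in a localisation $\mathscr I$ of
$\Z[q^{\pm1},s^{\pm1}]$ to which $\eta_{\xi,\lambda}$ extends. That statement
follows from Theorem \ref{T:main} by extension of scalars. Our $\psi_{\xi,\lambda}$
is the one of \cite{Ito} and \cite[Section 5]{A1}. The last section of \cite{A1}
has $x\mapsto s^2$, $d\mapsto-q^{-2}$, which is our $\gamma$ written in the
inverse generators of the deck group.
\end{remark}

\subsection*{The method and its sources}
We add one puncture $p_*$ to the disc, and treat the arcs $y_1,\dots,y_k$ from
$p_*$ to the old punctures as commuting variables. A multifork made of arches
becomes a product of linear factors $y_i-t^{-\nu}y_j$, one for each arch, where
$t=-d$. A relation with three terms gives the braid action on monomials, and it
is the $R$-matrix. When $t$ is a primitive $N^{th}$ root of unity, we have
\begin{equation}\label{E:roots}
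\prod_{\nu=0}^{N-1}(y-t^{\nu}z)=y^N-z^N .
\end{equation}
Thus $N$ parallel arches vanish modulo $N^{th}$ powers, which accounts for the
truncation. With one factor removed, \eqref{E:roots} becomes a geometric series.
Thus $N-1$ parallel arches are the coevaluation, and no normalisation is needed.

Several of these ideas have precedents. The cutting of multiforks is standard
\cite{Zh}, \cite{Ito}, and for one bundle of parallel arches our product formula
is a form of Ito's binomial fork rule. Curves issuing from a common point were
used to model Verma modules in \cite{FW} and \cite{Mar}. Proposition
\ref{P:action} is a variant of Martel's computation of the braid action, and we
prove it from scratch. Adding a puncture is the topological counterpart of the
comparison in \cite{JK} between weight spaces and highest weight spaces with one
more strand. The three-term relation resembles the bowling ball rule of Jones and
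Bigelow \cite{Big2}. Arcs between punctures serve as cups in \cite{Big}, and the
use of $n-1$ extra strands to record the summation index of the partial trace is
taken from \cite{A1}, \cite{A2}.

\subsection*{Structure of the paper}
Sections \ref{S:ado} and \ref{S:hom} recall the quantum and the homological
definitions. Section \ref{S:poly} compares the two sides by means of polynomials.
In Section \ref{S:model} we construct the classes and prove Theorem \ref{T:main}.

\section{The ADO polynomial}\label{S:ado}

\begin{notation}
We put $t=-d\in\Lambda$. After specialising to $\C$ we keep the same letters, so
that $q=\xi$, $s=\xi^\lambda$, $x=s^{-2}$, and $t=q^2$ is a primitive $N^{th}$ root
of unity. Let $[a]=(q^a-q^{-a})/(q-q^{-1})$.

The Gaussian binomial $\binom ar_t$ is the sum of $t^{\operatorname{inv}}$ over
the words with $r$ letters $A$ and $a-r$ letters $B$, where
$\operatorname{inv}$ counts the pairs in which an $A$ precedes a $B$. It satisfies
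\begin{equation}\label{E:gauss}
\binom ar_t\ \prod_{l=1}^{r}(1-t^l)\prod_{l=1}^{a-r}(1-t^l)=\prod_{l=1}^{a}(1-t^l).
\end{equation}
\end{notation}

\subsection{The module and its braiding}
We follow \cite[Section 2]{Ito}, whose normalisation gives the framing factor used
in \cite{A1}. The $U_\xi(sl(2))$-module $U=U^\lambda_N$ has a basis
$u_0,\dots,u_{N-1}$ with
\[
Hu_a=(\lambda-2a)u_a,\qquad K=q^H,\qquad Eu_a=[a]u_{a-1},\qquad
Fu_a=[\lambda-a]u_{a+1},
\]
where $u_a=0$ for $a\notin\{0,\dots,N-1\}$. In the notation of \cite{A1} and
\cite{Ito}, $u_a=[a]!\,\hat v_a$. The representation $\varphi_k$ of $B_k$ on
$U^{\otimes k}$ lets $\sigma_i$ act on the factors $i$ and $i+1$ by
\[
\mathscr R=q^{-\lambda^2/2}\ \mathrm{flip}\circ q^{H\otimes H/2}
\sum_{r=0}^{N-1}q^{r(r-1)/2}\frac{(q-q^{-1})^r}{[r]!}\,E^r\otimes F^r .
\]
For $r\leq a<N$ we have $[a]!/([r]![a-r]!)=q^{-r(a-r)}\binom ar_t$. Also
$(q-q^{-1})[\lambda-j]=sq^{-j}(1-xt^j)$. Substituting these, we get
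\begin{equation}\label{E:R}
\mathscr R(u_a\otimes u_b)=\sum_{r=0}^{a}s^{r-a-b}q^{(a-r)(2b+r)-rb}
\binom ar_t\prod_{l=0}^{r-1}(1-xt^{b+l})\ u_{b+r}\otimes u_{a-r}.
\end{equation}

\subsection{The invariant}
\begin{definition}[ADO invariant, \cite{ADO}, \cite{Ito}, \cite{A1}]
If $L$ is the closure of $\beta\in B_n$, then $\Phi_N(L,\lambda)$ is the scalar
defined by the partial trace
\[
s^{(N-1)w(\beta)}\operatorname{tr}_{2,\dots,n}
\Big(\big(\mathrm{Id}\otimes(K^{1-N})^{\otimes(n-1)}\big)\varphi_n(\beta)\Big)
=\Phi_N(L,\lambda)\,\mathrm{Id}_U .
\]
\end{definition}

Let $Q$ be the set of $e=(e_2,\dots,e_n)$ with $0\leq e_i<N$, and put
$|e|=\sum e_i$. Let $\beta_e$ be the diagonal entry of $\varphi_n(\beta)$ at
$u_0\otimes u_{e_2}\otimes\dots\otimes u_{e_n}$. Since
$K^{1-N}u_a=s^{1-N}t^{-a}u_a$, evaluation on $u_0$ gives
\begin{equation}\label{E:ADO}
\Phi_N(L,\lambda)=s^{(N-1)w(\beta)}\,s^{-(n-1)(N-1)}\sum_{e\in Q}t^{-|e|}\beta_e .
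\end{equation}

\section{Homological braid group representations}\label{S:hom}

\subsection{The covering space}
As our disc we take $D=[0,k+1]\times[-1,1]\subseteq\C$, with punctures $p_i=i$ for
$1\leq i\leq k$. Along a loop $\{z_1,\dots,z_m\}$ in $C_{k,m}$, let $2\pi a$ and
$\pi b$ be the net changes of
\[
\sum_{l,i}\arg(z_l-p_i)\qquad\text{and}\qquad\sum_{l<l'}\arg(z_l-z_{l'}).
\]
The covering $\tilde C_{k,m}$ has deck group $\langle x\rangle\oplus\langle d\rangle$,
and a lift of this loop ends at $x^ad^b$ times its starting point. (For $m\leq1$
the covering is disconnected.)

The group $H^{lf,\infty}_m(\tilde C_{k,m})$ is the homology relative to the end
where a point runs into a puncture. The group
$H^{lf,\Delta}_m(\tilde C_{k,m},\partial)$ is the homology relative to the
boundary and to the end where two points collide; see \cite{A1}, \cite{AP}.

The braid $\sigma_i$ is the anticlockwise half twist exchanging $p_i$ and
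$p_{i+1}$. A braid acts $\Lambda$-linearly on homology, through the lift that
fixes all points lying over configurations contained in $\partial D$.

\subsection{Multiforks}
A \emph{multifork} is a family of $m$ disjoint open arcs, called \emph{tines},
each joining two different punctures. The product of the tines is an open ball in
$C_{k,m}$. We orient it by ordering and orienting the tines, and a lift of it then
defines a class in $H^{lf,\infty}_m(\tilde C_{k,m})$. Isotopies preserve this
class, and other choices multiply it by a unit $\pm x^ad^b$.

We need one relation between such classes. Suppose that a tine $T$ and two arcs
$T'$, $T''$ bound a triangle whose vertices are punctures, and which contains no
other puncture and meets no other tine. Orient $T'$ and $T''$ so that $T$ is
homotopic to $T'$ followed by $T''$. Then we may \emph{cut} $T$ at the opposite
vertex:
\begin{equation}\label{E:cut}
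[\dots,T,\dots]=[\dots,T',\dots]+[\dots,T'',\dots].
\end{equation}
Indeed, lift the product of the triangle with the other tines. Away from the
punctures its boundary consists of these three terms. This also specifies their
lifts.

\begin{definition}[Special Lawrence representation]
An \emph{arch} is a tine contained in the open upper half of $D$. For
$f\in E_{k,m}$, the \emph{standard multifork} $\F_f$ has $f_i$ parallel arches
from $p_i$ to $p_{i+1}$, for each $i$. The $\Lambda$-span of their classes is
$\HH^\infty_{k,m}$.
\end{definition}

We fix the lifts and orientations of the $\F_f$ in Proposition \ref{P:product}.
None of the modules in Theorem \ref{T:main} depends on this choice.

\begin{lemma}\label{L:span}
A multifork whose tines do not meet the real axis has its class in
$\HH^\infty_{k,m}$. In particular, $\HH^\infty_{k,m}$ is invariant under $B_k$.
\end{lemma}
\begin{proof}
Among the tines that skip a puncture, take an innermost one, and cut it at a
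puncture that it skips. In both resulting terms the total number of skips is
smaller. When there are no skips, the multifork is isotopic to a standard one.
The last claim follows because each $\sigma_i^{\pm1}\F_f$ is isotopic to a
multifork that avoids the real axis.
\end{proof}

\subsection{Scans and the intersection pairing}
There is a pairing
\[
\langle\,,\rangle\colon H^{lf,\infty}_m(\tilde C_{k,m})\times
H^{lf,\Delta}_m(\tilde C_{k,m},\partial)\to\Lambda
\]
with the following property \cite[Theorem A and Section 7]{AP}. If
$\tilde A,\tilde B$ are lifts of oriented submanifolds $A,B$ that meet
transversally in finitely many points, then
$\langle\tilde A,\tilde B\rangle=\sum_g(\tilde A\cdot g\tilde B)\,g$, summed over
the deck group. So each point of $A\cap B$ contributes one term $\pm x^ad^b$. We
let $\Lambda$ act on the second group through the involution $g\mapsto g^{-1}$,
which makes the pairing bilinear.

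Let $J_i$ be the vertical chord of $D$ at abscissa $i+\frac12$. The \emph{scan}
$\D_f$ is a lift of $\prod_{i=1}^{k-1}\Conf_{f_i}(J_i)$. In $C_{k,m}$, the
multifork $\F_{f'}$ meets this product once if $f'=f$, and misses it otherwise. We
choose the lifts and orientations of the scans so that
\begin{equation}\label{E:dual}
\langle\F_{f'},\D_f\rangle=\delta_{f',f}.
\end{equation}
Hence the $\F_f$ are a basis of $\HH^\infty_{k,m}$. The scans with
$f\in E^N_{k,m}$ annihilate $\HH^{\infty,\geq N}_{k,m}$, and $\ll\,,\gg$ is the
induced pairing.

\section{Quantum and homological representations through polynomials}\label{S:poly}

\subsection{One more puncture}
Enlarge $D$ to $D^+=[0,k+1]\times[-1,3]$, with a new puncture $p_*$ at
$(\frac{k+1}2,2)$. The top edge $\tau$ of $D$ is a horizontal chord of $D^+$. Let
$C^+$ and $\tilde C^+$ be the configuration space and the covering for $D^+$.
Since $\arg(z-p_*)$ has a continuous branch on $D$, the covering $\tilde C^+$
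restricts to $\tilde C_{k,m}$. Inclusion therefore induces a $\Lambda$-linear map
\[
\Theta\colon\HH^\infty_{k,m}\to H^{lf,\infty}_m(\tilde C^+).
\]
It is $B_k$-equivariant, where braids are extended by the identity outside $D$.

The space $S=\Conf_m(\tau)$ is contractible. We fix a lift $\tilde S$ of it, and
note that braids fix $\tilde S$ pointwise.

\begin{definition}[Fans]
A \emph{fan} is a multifork in $D^+$ each of whose tines starts at $p_*$ and
crosses $\tau$ exactly once. We orient its tines away from $p_*$, order them from
left to right along $\tau$, and take the lift that meets $\tilde S$.

Let $y_i$ be the arc that runs straight from $p_*$ to $(i,1)$ and then down to
$p_i$. For $e\in\N^k$ with sum $m$, we write $y^e=y_1^{e_1}\cdots y_k^{e_k}$ for
the class of the fan with $e_i$ parallel copies of each $y_i$.
\end{definition}

With these conventions, a braid sends the class of a fan to the class of the
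image fan.

\begin{lemma}\label{L:free}
The classes $y^e$ are linearly independent over $\Lambda$.
\end{lemma}
\begin{proof}
Let $\ell_1,\dots,\ell_k$ be disjoint arcs, where $\ell_i$ rises from the bottom
edge just left of $p_i$, passes over $p_i$, and returns just right of it. Then
$\ell_i$ crosses $y_i$ once and misses the other $y_j$. So $y^e$ pairs with a lift
of $\prod_i\Conf_{e'_i}(\ell_i)$ to a unit if $e=e'$, and to zero otherwise.
\end{proof}

We identify the span $\PP_{k,m}$ of the $y^e$ with the homogeneous polynomials of
degree $m$ in $\Lambda[y_1,\dots,y_k]$, the variables being commutative. All the
coefficients below come from the next observation.

\begin{lemma}[Moving one point]\label{L:move}
Consider a path in $C^+$ with both ends in $S$, in which only one point moves.
Suppose that it follows an embedded arc meeting $\tau$ only at its ends. This arc
and a segment of $\tau$ bound a disc. Let the disc contain $a$ punctures, and let
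the segment contain $b$ of the stationary points.

Then the lift starting in $\tilde S$ ends in $(x^ad^b)^{\pm1}\tilde S$, with the
sign $+$ exactly when the arc runs anticlockwise around the disc. The order of the
points along $\tau$ changes by a permutation of sign $(-1)^b$.
\end{lemma}
\begin{proof}
Close the path inside $S$. Together the points then trace the boundary of the
disc, which gives the exponent $\pm a$ of $x$. The moving point $z$ stays on one
side of $\tau$. So $\arg(z-z')$ changes by $\pm\pi$ for the $b$ points $z'$ that it
passes, and by $0$ for the others, while inside $S$ these arguments are constant.
This gives the exponent $\pm b$ of $d$. The permutation is a cycle of length $b+1$.
\end{proof}

When lifts and orientations are compared, such a move therefore contributes the
factor $(x^at^b)^{\pm1}$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[dashed] (-0.9,1.3)--(2.9,1.3) node[right]{$\tau$};
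\draw[thick,red] (0,0)--(-0.25,1.3) .. controls (0.5,2.1) and (1.5,2.1) .. (2.25,1.3)--(2,0);
\draw[thick,red] (0,0)--(0.25,1.3) .. controls (0.7,1.7) and (1.3,1.7) .. (1.75,1.3)--(2,0);
\fill (0,0) circle (2pt) node[below]{$p_i$};
\fill (2,0) circle (2pt) node[below]{$p_j$};
\fill (1,2.8) circle (2pt) node[above]{$p_*$};
\node[above left] at (-0.2,1.3) {$l_T$};
\node[above right] at (2.2,1.3) {$r_T$};
\begin{scope}[xshift=6.5cm]
\draw[dashed] (-1.4,1.3)--(2.7,1.3) node[right]{$\tau$};
\draw[thick,red] (1,2.8)--(-0.9,1.3)--(-0.9,0) .. controls (-0.9,-1.1) and (1.4,-1.1) .. (2,0);
\draw[thick,red] (1,2.8)--(2,1.3)--(2,0);
\draw[line width=2pt] (1,2.8)--(0,1.3)--(0,0);
\draw[thick,blue] (0,0)--(2,0);
\draw[thick,dotted,->] (-0.55,1.3)--(-0.55,0) arc (180:360:0.55)--(0.55,1.28);
\fill (0,0) circle (2pt) node[below]{$p_i$};
\fill (2,0) circle (2pt) node[right]{$p_{i+1}$};
\fill (1,2.8) circle (2pt) node[above]{$p_*$};
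\node[right] at (0,0.7) {$b$};
\node[above,blue] at (1.3,0) {$\varepsilon$};
\node[left,red] at (-0.9,0.5) {hook};
\node[right,red] at (2,0.7) {$y_{i+1}$};
\end{scope}
\end{tikzpicture}
\caption{Left: two arches pulled across $\tau$. Right: the two tines that are cut
in the proof of \eqref{E:three}, and the path comparing their lifts.}
\label{Fig}
\end{figure}

\subsection{Multiforks as products of linear factors}
\begin{proposition}[Product formula]\label{P:product}
Let $X$ be a multifork made of arches. Suppose that the arch $T$ joins $p_{i(T)}$
to $p_{j(T)}$, with $i(T)<j(T)$, and that $\nu(T)$ other arches lie under it. For
a suitable lift and orientation of $X$,
\[
\Theta(X)=\prod_{T}\big(y_{i(T)}-t^{-\nu(T)}y_{j(T)}\big).
\]
\end{proposition}
\begin{proof}
Pull the arches up across $\tau$, as in Figure \ref{Fig}. Each $T$ now has a left
leg along $y_{i(T)}$ and a right leg along $y_{j(T)}$. They cross $\tau$ at points
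$l_T<r_T$ and are joined below $p_*$. Orient $T$ downwards at $l_T$, order the
tines by the points $l_T$, and take the lift containing the point of $\tilde S$
over $\{l_T\}_T$.

Cut all the tines at $p_*$, the outermost ones first. We obtain $2^m$ terms, one
for each choice of a leg of every tine. Up to lift and orientation, each term is
the product of the chosen variables. To find its coefficient, take in turn the
tines $T$ whose right leg is chosen, and move the point on $T$ from $l_T$ to $r_T$
along $T$. This move is clockwise and encloses no puncture. It passes exactly the
$\nu(T)$ points on the arches under $T$, whichever legs they occupy. By Lemma
\ref{L:move} it contributes $t^{-\nu(T)}$. The right leg is oriented towards $p_*$,
which contributes a further $-1$. The sum over all choices is the stated product.
\end{proof}

We give every multifork made of arches this lift and orientation. In particular
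\begin{equation}\label{E:standard}
\Theta(\F_f)=\prod_{i=1}^{k-1}\ \prod_{\nu=0}^{f_i-1}\big(y_i-t^{-\nu}y_{i+1}\big),
\end{equation}
and so $\Theta$ takes values in $\PP_{k,m}$.

\subsection{The braid group action}
\begin{proposition}\label{P:action}
The module $\PP_{k,m}$ is invariant under $B_k$. If $M$ is a monomial in the
variables other than $y_i$ and $y_{i+1}$, then
\begin{equation}\label{E:action}
\sigma_i\big(y_i^ay_{i+1}^bM\big)=\sum_{r=0}^a\binom ar_t(xt^b)^{a-r}
\prod_{l=0}^{r-1}(1-xt^{b+l})\ y_i^{b+r}y_{i+1}^{a-r}M .
\end{equation}
\end{proposition}
\begin{proof}
The half twist takes $y_{i+1}$ to $y_i$. It takes $y_i$ to a \emph{hook}, which
descends on the left of $p_i$, passes below it, and ends at $p_{i+1}$. Let
$Z(a,b,c)$ be the class of the fan consisting of the tines of $M$ and, from left
to right, $a$ hooks, $b$ copies of $y_i$ and $c$ copies of $y_{i+1}$. The left side
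of \eqref{E:action} is $Z(a,b,0)$, and $Z(0,b,c)=y_i^by_{i+1}^cM$. We claim that
for $a\geq1$,
\begin{equation}\label{E:three}
Z(a,b,c)=(1-xt^b)\,Z(a-1,b+1,c)+xt^b\,Z(a-1,b,c+1).
\end{equation}

Cut at $p_i$ the innermost hook of $Z(a,b,c)$, and also the leftmost copy of
$y_{i+1}$ in $Z(a-1,b,c+1)$; see Figure \ref{Fig}. In each case one piece is a
further copy of $y_i$, and the other is the segment $\varepsilon$ from $p_i$ to
$p_{i+1}$. Thus
\[
Z(a,b,c)=Z(a-1,b+1,c)+W,\qquad Z(a-1,b,c+1)=Z(a-1,b+1,c)+W',
\]
where $W$ and $W'$ have the same oriented tines.

The lift of $W$ is reached from $\tilde S$ by moving a point to $\varepsilon$ down
the left side of the $b$ copies of $y_i$ and under $p_i$. The lift of $W'$ is
reached by moving it down their right side. The first path followed by the reverse
of the second runs anticlockwise around $p_i$ and passes $b$ points. Lemma
\ref{L:move} gives $W=xt^bW'$, and \eqref{E:three} follows.

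Now apply \eqref{E:three} $a$ times to $Z(a,b,0)$. Record a letter $A$ when the
first term is chosen and a letter $B$ when the second is chosen. In a word with
$r$ letters $A$, these letters contribute $\prod_{l<r}(1-xt^{b+l})$. A letter $B$
preceded by $l$ letters $A$ contributes $xt^b\cdot t^l$. Summing over the words
gives \eqref{E:action}.

Finally, the term $r=0$ of \eqref{E:action} is a unit times $y_i^by_{i+1}^aM$, and
the other terms have higher degree in $y_i$. So $\sigma_i$ maps $\PP_{k,m}$ onto
itself.
\end{proof}

\subsection{Specialisation at roots of unity}
We now specialise by $\psi=\psi_{\xi,\lambda}$. Taking all $m$ together, $B_k$ acts
linearly on $\C[y_1,\dots,y_k]$. Let $I$ be the ideal $(y_1^N,\dots,y_k^N)$.

\begin{proposition}\label{P:root}\leavevmode
\begin{enumerate}
\item The ideal $I$ is invariant under $B_k$. In the basis of monomials, the action
on $\C[y_1,\dots,y_k]/I$ is $\varphi_k$, up to a rescaling of the basis vectors
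$u_{e_1}\otimes\dots\otimes u_{e_k}$.
\item The preimage of $I$ under $\Theta|_\psi$ is $\HH^{\infty,\geq N}_{k,m}|_\psi$.
Hence the braid action descends to $\HH^{\infty,N}_{k,m}|_\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply \eqref{E:action} to a monomial in $I$. If $M\in I$ or $b\geq N$, every
term lies in $I$. If $a\geq N$, a monomial on the right that is outside $I$ has
$r<N$ and $a-r<N$, and then $\binom ar_t=0$ by \eqref{E:gauss}. So
$\sigma_iI\subseteq I$. Equality holds because $\sigma_i$ is invertible and each
degree has finite dimension.

Send $y^e$ to $g(e)\,u_{e_1}\otimes\dots\otimes u_{e_k}$, where
\[
g(e)=s^{\sum_j(j-1)e_j}\,q^{\sum_{j<j'}e_je_{j'}} .
\]
Replacing $(e_i,e_{i+1})=(a,b)$ by $(b+r,a-r)$ multiplies $g(e)$ by
$(sq^r)^{a-b-r}$. Since $xt^b=s^{-2}q^{2b}$, we have
\[
(xt^b)^{a-r}\,(sq^r)^{a-b-r}=s^{r-a-b}q^{(a-r)(2b+r)-rb}.
\]
So this map turns \eqref{E:action} into \eqref{E:R}.

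(2) If $f_i\geq N$, then $\Theta(\F_f)$ is divisible by $y_i^N-y_{i+1}^N$, by
\eqref{E:standard} and \eqref{E:roots}. If $f\in E^N_{k,m}$, the lexicographically
leading monomial of $\Theta(\F_f)$ is $y_1^{f_1}\cdots y_{k-1}^{f_{k-1}}$. These
monomials are distinct and lie outside $I$, so the corresponding polynomials are
independent modulo $I$.
\end{proof}

\section{Topological model for the coloured Alexander invariants}\label{S:model}

We prove Theorem \ref{T:main}. Put $k=2n-1$ and $m=(n-1)(N-1)$. For
$2\leq i\leq n$ let $\bar i=2n+1-i$, and for $e\in Q$ let
\[
M_e=\prod_{i=2}^ny_i^{e_i}\,y_{\bar i}^{N-1-e_i},\qquad
c(e)=\sum_{i=2}^n(n+1-i)(N-1-e_i).
\]

\subsection{Step 1. The first homology class}
Let $X$ be the multifork with $N-1$ parallel arches from $p_i$ to $p_{\bar i}$, for
each $2\leq i\leq n$. Its class lies in $\HH^\infty_{k,m}$ by Lemma \ref{L:span}.

\begin{definition}
The class $\mathscr F^N_n$ is the image of $X$ in $\HH^{\infty,N}_{k,m}|_\gamma$.
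\end{definition}

The arches of $X$ are all nested. Those starting at $p_i$ have
$\nu=(n-i)(N-1)+l$, with $0\leq l\leq N-2$. After specialising by $\psi$, the
numbers $t^{-\nu}=t^{n-i-l}$ are all the $N^{th}$ roots of unity except
$t^{n+1-i}$. Proposition \ref{P:product} and \eqref{E:roots} give
\begin{equation}\label{E:cups}
\Theta(X)|_\psi=\prod_{i=2}^n\frac{y_i^N-y_{\bar i}^N}{y_i-t^{n+1-i}y_{\bar i}}
=\sum_{e\in Q}t^{c(e)}M_e .
\end{equation}

\subsection{Step 2. The dual homology class}
Define a $\Lambda$-linear form on $\PP_{k,m}$ by
\[
\Ev(P)=\sum_{e\in Q}t^{-|e|-c(e)}\cdot(\text{coefficient of }M_e\text{ in }P).
\]

\begin{definition}
With $\Theta(\F_f)$ given by \eqref{E:standard}, we put
\[
\mathscr G^N_n=s^{-m}\sum_{f\in E^N_{k,m}}\gamma\big(\Ev(\Theta(\F_f))\big)\,\D_f
\ \in\ \HH^{\Delta,\partial,N}_{k,m}|_\gamma .
\]
\end{definition}

After specialising to $\C$, we have
\begin{equation}\label{E:caps}
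\langle Y,\mathscr G^N_n\rangle=s^{-m}\Ev(\Theta(Y))
\qquad\text{for all }Y\in\HH^\infty_{k,m}|_\psi .
\end{equation}
It is enough to check this for $Y=\F_f$. If $f\in E^N_{k,m}$, it follows from
\eqref{E:dual}. Otherwise both sides vanish, since $\Theta(\F_f)\in I$ and no $M_e$
lies in $I$.

\subsection{Step 3. The intersection formula}
Let $\beta\in B_n$ and $\beta'=\beta\cup\unit_{n-1}$, and specialise to $\C$. By
\eqref{E:action}, $\beta'$ acts on a monomial through its factor in
$y_1,\dots,y_n$, and leaves its factor in $y_{n+1},\dots,y_{2n-1}$ unchanged. For
the monomial $M_e$, this second factor determines $e$. So the coefficient of $M_e$
in $\beta'M_{e'}$ is zero for $e'\neq e$. For $e'=e$ it is $\beta_e$, by
Proposition \ref{P:root}(1), because rescaling a basis does not change diagonal
entries. Using \eqref{E:caps}, the equivariance of $\Theta$ and \eqref{E:cups}, we
obtain
\[
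\ll\beta'\mathscr F^N_n,\mathscr G^N_n\gg_{\eta_{\xi,\lambda}}
=s^{-m}\Ev\Big(\sum_{e\in Q}t^{c(e)}\beta'M_e\Big)
=s^{-m}\sum_{e\in Q}t^{-|e|}\beta_e .
\]
By \eqref{E:ADO}, this is $\xi^{-(N-1)\lambda w(\beta)}\Phi_N(L,\lambda)$. The two
classes depend only on $n$ and $N$, so Theorem \ref{T:main} is proved.\qed

\begin{example}
For $n=2$ we have $X=\F_{(0,N-1)}$ and $\Ev(P)=t^{1-N}P(0,1,1)$. This vanishes on
multiples of $y_2-y_3$, and $\mathscr G^N_2$ specialises to the single scan
$s^{1-N}\D_{(N-1,0)}$. If also $N=2$, then
\[
\sigma_1\F_{(0,1)}=\F_{(0,1)}+\F_{(1,0)},\qquad\sigma_1\F_{(1,0)}=-x\,\F_{(1,0)} .
\]
For $\beta=\sigma_1^3$ the model gives $s^3\cdot s^{-1}(1-x+x^2)=s^2-1+s^{-2}$, the
Alexander polynomial of the trefoil.
\end{example}

\end{document}
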